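# On the location and weight of equilibrium bids in Tullock contests

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study symmetric equilibria of the $N$-player Tullock contest when the decisiveness parameter $r$ exceeds $r_N=N/(N-1)$. In this regime the players are known to randomize over an infinite sequence of bids $x_1>x_2>\cdots\to0$, but the bids and their probabilities have been accessible only numerically. We determine both asymptotically, for every $N\ge2$ and every $r>r_N$. The bids satisfy

$$\log\frac1{x_k}\sim 2\pi\sqrt{\frac{k}{r(r-r_N)}} .$$

We also obtain, with explicit constants, the gap between consecutive bids, the probability of each bid and the lower tail of the bid distribution, as well as the exact exponent of the loss from a small off-equilibrium bid. The proof represents the equilibrium as the mixing measure of a mixture of exponentials, and recovers the atoms from a weighted distance between this mixture and a power law.

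## 1 Introduction

The Tullock contest [18] is a standard model of competition with sunk effort and an uncertain outcome. It is used for lobbying, litigation, patent races and conflict. Each of $N$ players pays a bid $x$ and wins a unit prize with probability proportional to $x^r$. If $r\le r_N=N/(N-1)$, there is an explicit symmetric equilibrium in pure strategies [12]. For larger $r$ symmetric play must be random, and a user of the model will want to know (I) which bids are placed, (II) with what probabilities, and (III) how much is lost by placing some other bid.

Most of what is known about this regime concerns averages. Baye, Kovenock and de Vries [2] showed that a symmetric mixed equilibrium exists for two players and $r>2$, and that it dissipates the whole prize. Alcalde and Dahm [1] used it to construct equilibria for unequal valuations with the same payoffs as in the all-pay auction. Ewerhart [6] extended this payoff equivalence to all two-player equilibria.

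The shape of the equilibrium has proved harder to describe. The closest earlier work is that of Ewerhart [5]. He showed that the bid distribution consists of infinitely many atoms, accumulating only at zero, and he computed the leading atoms numerically. He later proved that the two-player equilibrium is unique [7]. Kuang and Lu [9] recently found the same discrete structure in multi-battle contests. To our knowledge, no rate has been established for the atoms or their weights, even for two players.

### 1.1 Equilibrium bids in the mixed regime

Our main result, Theorem 3.1, answers questions (I)–(III) asymptotically along the sequence of atoms, throughout the mixed regime. The $k$-th highest bid is $\exp\{-(\omega+o(1))\sqrt k\}$, where $\omega=2\pi/\sqrt{r(r-r_N)}$. Its probability is asymptotic to an explicit multiple of $k^{-1/2}x_k^{1/(N-1)}$. The largest loss from bidding between $x_{k+1}$ and $x_k$ is $x_k^{\,r-1/(N-1)+o(1)}$.

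### 1.2 Mixtures of exponentials

The equilibrium conditions say that a certain mixture of exponentials is a stationary approximation to a power law. For $N=2$ they have the form of the Meier–Luenberger conditions [10]: a sum of partial fractions matches its target, in value and slope, at the mirror images of its poles. Root-exponential clustering is familiar for best rational approximants of growing degree, from the work of Newman [11], Stahl [15], and Trefethen, Nakatsukasa and Weideman [17]. Those results do not apply here. An equilibrium has infinitely many atoms and is not given as a minimizer, and for $N\ge3$ the conditions are nonlinear in the mixing measure.

We instead test the conditions against the generator of dilations, as in Pohozaev's identity [13]. Together with an argument of Pólya-peak type (see [4]), this determines how accurately the mixture follows the power law. The maximum principle converts that accuracy into a count of atoms. Finally, a device going back to Stieltjes [16, §6.7] exhibits the atoms as the zeros of a solution of a second-order differential equation.

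Section 2 sets up the mixture representation. Section 3 states the main theorem and the three propositions behind it. Their proofs are in Section 4, and the Appendix reviews existence and discreteness.

**Notation.** We write $a\sim b$ if $a/b\to1$, and $a\asymp b$ if $a/b$ is bounded above and away from zero. The letters $c,C$ denote positive constants that may change between occurrences. Integrals without limits are over $(0,\infty)$. Throughout, $r>r_N$ and

$$n=N-1,\qquad \alpha=\frac1r,\qquad \beta=\frac\alpha n,\qquad \sigma=\alpha-\beta\in[0,1),\qquad \gamma=1-\alpha-\beta=1-\frac{r_N}{r}\in(0,1).$$

## 2 Preliminaries

**Tullock contest.** At bids $b_1,\dots,b_N\ge0$, player $i$ receives $b_i^r/\sum_j b_j^r-b_i$. The fraction is read as $1/N$ if all bids vanish. Given a bid distribution $F$, let $\Pi(x)$ be the expected payoff of the bid $x$ when the $n$ rivals draw independently from $F$. We call $F$ a *symmetric equilibrium* if $F$-almost every bid maximizes $\Pi$.

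The next lemma contains the structure found in [2, 5]. The Appendix gives the short proof for every $N$.

**Lemma 2.1.** *A symmetric equilibrium exists. Every symmetric equilibrium has the form $F=\sum_{k\ge1}w_k\delta_{x_k}$, with $w_k>0$ and $1\ge x_1>x_2>\cdots\to0$. Moreover, $\Pi\le0$ and $\Pi(x_k)=0$ for all $k$.*

**Mixture representation.** Fix a symmetric equilibrium. Put $z_k=x_k^r=e^{-u_k}$ and $G=\sum_k w_k\delta_{z_k}$, and define

$$L(s)=\int e^{-sz}\,G(dz),\qquad \ell(s)=c_0s^{-\beta},\qquad c_0=\Gamma(1-\alpha)^{-1/n},\qquad D=\ell^n-L^n .$$

A bid $x$ with $x^r=z$ wins with probability $W(z)=z\int e^{-sz}L^n\,ds$. It costs $z^\alpha=z\int e^{-sz}\ell^n\,ds$. Its expected loss is therefore

$$E(z)=z^\alpha-W(z)=z\int e^{-sz}D(s)\,ds .$$

This function is holomorphic for $\operatorname{Re}z>0$. By Lemma 2.1 it is nonnegative on $(0,\infty)$ and vanishes at each $z_k$. Hence $E(z_k)=E'(z_k)=0$, that is,

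$$\int D(s)e^{-sz_k}\,ds=\int D(s)\,s\,e^{-sz_k}\,ds=0\qquad(k\ge1).\tag{1}$$

Since $(1-e^{-1})L(1/z)^n\le W(z)\le z^\alpha$, we also have

$$|s^jL^{(j)}(s)|\le C_jL(s/2)\le C_j'\min(1,s^{-\beta})\qquad(j\ge0).\tag{2}$$

Thus $h(u)=L(e^u)/\ell(e^u)$ and each of its derivatives are $O(\min(1,e^{\beta u}))$ on $\mathbb R$.

**Weighted distance.** Write

$$f=\ell-L,\qquad \kappa=\sum_{j=0}^{n-1}\ell^{\,n-1-j}L^j,\qquad M(S)=\int_0^S\kappa f^2\,ds .$$

Then $D=\kappa f$, and (2) gives $\kappa\asymp s^{-\sigma}$ and $|s\kappa'|\le Cs^{-\sigma}$. The operator $s\,d/ds+\beta$ annihilates $\ell$, so

$$\eta(s):=sf'(s)+\beta f(s)=\sum_kw_k(sz_k-\beta)e^{-sz_k}=-\ell(s)\,h'(\log s).\tag{3}$$

We shall also use

$$T(z)=\sum_kw_k\Big(\frac{\beta z}{z-z_k}+\frac{zz_k}{(z-z_k)^2}\Big),\qquad H(z)=\frac{E(z)T(z)}z .$$

For $\operatorname{Re}z>0$ we have $T(-z)=-z\int e^{-sz}\eta\,ds$. The double zeros of $E$ cancel the double poles of $T$, so $H$ is holomorphic in the right half-plane.

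**Classical tools.** Besides the Phragmén–Lindelöf principle, the Borel–Carathéodory inequality and Sturm's comparison theorem, we use the following facts.

- **(T.1)** If the Laplace transforms of measures on $[0,\infty)$ converge pointwise on $(0,\infty)$ to $as^{-\beta}$, then their distribution functions converge to $az^\beta/\Gamma(1+\beta)$ [8, Ch. XIII].
- **(T.2)** If $K\in L^1(\mathbb R)$ has a nowhere vanishing Fourier transform, $\varphi$ is bounded and $K*\varphi=0$, then $\varphi=0$ almost everywhere (Wiener; see [14, Ch. 9]).
- **(T.3)** The zeros of a nonzero bounded holomorphic function on a half-plane satisfy the Blaschke condition. Division by a Blaschke product of some of these zeros preserves the supremum norm.

## 3 Fine structure of symmetric equilibria

### 3.1 Locations, weights and losses

Define

$$\omega=\frac{2\pi}{\sqrt{r(r-r_N)}},\qquad c_*=\frac{\Gamma(1-1/r)^{-1/(N-1)}}{\Gamma\big(1+\frac1{r(N-1)}\big)} .$$

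**Theorem 3.1.** *Let $N\ge2$ and $r>N/(N-1)$. Every symmetric equilibrium $F=\sum_kw_k\delta_{x_k}$ has the following properties.*

*(a) As $x\downarrow0$, $\;F([0,x])\sim c_*\,x^{1/(N-1)}$.*

*(b) As $k\to\infty$,*

$$\log\frac1{x_k}\sim\omega\sqrt k,\qquad \log\frac{x_k}{x_{k+1}}\sim\frac{\omega}{2\sqrt k}.$$

*(c) As $k\to\infty$,*

$$w_k\sim\frac{c_*\,\omega}{2(N-1)}\;\frac{x_k^{1/(N-1)}}{\sqrt k}.$$

*(d) As $k\to\infty$,*

$$\max_{x_{k+1}\le x\le x_k}|\Pi(x)|=x_k^{\,r-\frac1{N-1}+o(1)} .$$

The proof is completed in Section 4.5. We first draw some consequences.

(i) The number of equilibrium bids exceeding $x$ is asymptotic to $r(r-r_N)\log^2(1/x)/(4\pi^2)$. The coefficient vanishes exactly at the threshold for a symmetric pure equilibrium.

(ii) The symmetric equilibrium of the all-pay auction has distribution function $x^{1/(N-1)}$ [3]. By (a), the same exponent governs small bids for every $r>r_N$, and only the constant changes. For two players,

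$$c_*=\frac{\sin(\pi/r)}{\pi/r},\qquad w_k\sim \sqrt{\frac r{r-2}}\,\sin\frac\pi r\cdot\frac{x_k}{\sqrt k}.$$

(iii) The theorem also covers two players with valuations $V_1\ge V_2$ and $r>2$. In the equilibrium constructed in [1], the stronger player bids $V_2x_k$ with probability $w_k$. The weaker player bids $V_2x_k$ with probability $w_kV_2/V_1$, and zero otherwise.

### 3.2 From the weighted distance to the atoms

The first ingredient is convergence of the mixture to the power law, without a rate.

**Proposition 3.1.** *As $s\to\infty$, $L(s)/\ell(s)\to1$. Consequently $G((0,z])\sim c_*z^\beta$ as $z\downarrow0$, and $u_{k+1}-u_k\to0$.*

By itself this gives only $M(S)=o(S^\gamma)$. The second ingredient shows that the weighted distance grows more slowly than any power, and that it controls $H$ from both sides.

**Proposition 3.2.** *As $S\to\infty$, $M(2S)/M(S)\to1$. Moreover, for all large $S$,*

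$$H(1/S)\ge cM(S),\qquad \sup_{|z-1|\le1/2}|H(z/S)|\le CM(S).$$

The third ingredient transfers this information to the support of $G$.

**Proposition 3.3.** *The product $B(z)=\prod_k\frac{z-z_k}{z+z_k}$ converges for $\operatorname{Re}z>0$. There are $u_*$ and $\epsilon\in(0,\pi/4)$ such that*

$$v(\zeta)=e^{\beta\zeta}\,T(e^{-\zeta})\,B(e^{-\zeta})^2$$

*is holomorphic and zero-free on $\Omega=\{\operatorname{Re}\zeta>u_*,\ |\operatorname{Im}\zeta|<2\epsilon\}$, and positive on $\Omega\cap\mathbb R$. As $u=\operatorname{Re}\zeta\to\infty$, uniformly for $|\operatorname{Im}\zeta|\le\epsilon$,*

$$\log v(\zeta)=-\tfrac\gamma2u+o(u),\qquad (\log v)'(\zeta)=o(u),\qquad(\log v)''(\zeta)=o(u).$$

**Further remarks.** Theorem 3.1 is asymptotic in $k$, with $N$ and $r$ fixed. It gives no closed form for the highest bids. It applies to every symmetric equilibrium, and no uniqueness result is used. Asymmetric equilibria with three or more active players are not treated.

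## 4 Proofs of key results

### 4.1 Dilation identities

For $\operatorname{Re}z>0$ define forward and backward averages by

$$Q_z^+\varphi(s)=z\int_s^\infty e^{-z(t-s)}\varphi(t)\,dt,\qquad Q_z^-\varphi(s)=z\int_0^se^{-z(s-t)}\varphi(t)\,dt ,$$

and put $P_z^\pm=I-Q_z^\pm$. Then $(Q_z^\pm\varphi)'=\mp zP_z^\pm\varphi$. Set

$$\lambda(s)=\frac12+\frac{s\kappa'(s)}{2\kappa(s)}-\beta ,$$

and fix $\Lambda\ge1$ with $|\lambda|\le\Lambda$.

**Lemma 4.1.** *Let $\operatorname{Re}z>0$ and $z\notin\{z_k\}$.*

*(a) For every $a\ge0$, $\int D(s)\eta'(s+a)\,ds=0$.*

*(b) $\int D\,P_z^+\eta=0$ and $\int D\,P_z^-\eta=-H(z)$.*

*(c) For either sign, write $Q=Q_z^\pm$, $q=Qf$ and $p=f-q$. Then*

$$\int D\,P_z^\pm\eta=\int(\pm zs-\lambda)\,\kappa p^2+\int\Big[\big(\beta\kappa-(s\kappa)'\big)pq+\kappa\,(p+q)\,Qp\Big].\tag{4}$$

*Proof.* (a) By (3), the $k$-th term of $\eta'(s+a)$ is a linear combination of $e^{-sz_k}$ and $se^{-sz_k}$. It is bounded by $Cw_kz_ke^{-sz_k/2}$, uniformly in $a$. Since $|D|\le Cs^{-\alpha}$, the integral of $|D|$ against the sum of these bounds is at most $C\sum_kw_kz_k^\alpha<\infty$. We may therefore apply (1) term by term.

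(b) The first identity follows from (a), because $P_z^+\eta(s)=-\int e^{-za}\eta'(s+a)\,da$. For the second, let $e_y(s)=e^{-ys}$. Then

$$P_z^-e_y=\frac{ze_z-ye_y}{z-y},\qquad\text{so}\qquad\int D\,P_z^-e_y=\frac{E(z)-E(y)}{z-y}.$$

Now $\eta=-\sum_kw_k(\beta+y\partial_y)e_y\big|_{y=z_k}$, and $E(z_k)=E'(z_k)=0$. Summing over $k$ gives $-E(z)T(z)/z$. Termwise integration is valid because the $k$-th term of $P_z^-\eta$ is at most $C_zw_k(e^{-s\operatorname{Re}z}+z_ke^{-sz_k/2})$ in modulus.

(c) We have $Q_z[f(t\,\cdot)](s)=(Q_{z/t}f)(ts)$ and $z\partial_zQ_z=Q_z-Q_z^2$. Differentiating the first relation at $t=1$ yields $Q(sf')=sq'-Qp$. Hence

$$P_z^\pm\eta=sp'+\beta p+Qp .$$

Multiply by $D=\kappa(p+q)$ and integrate by parts, using $q'=\mp zp$:

$$\int s\kappa\,pp'=-\frac12\int(s\kappa)'p^2,\qquad\int s\kappa\,qp'=-\int(s\kappa)'pq\pm z\int s\kappa p^2 .$$

By (2), $p$ and $q$ are $O(s^{-\beta})$ on $(0,\infty)$, and $p=O(s^{-1-\beta})$ at infinity. The boundary terms are thus $O(s^\gamma)$ at zero and $O(s^{\gamma-1})$ at infinity, so they vanish. This gives (4). ∎

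### 4.2 Proof of Proposition 3.1

**Step 1: $h$ is asymptotically locally constant.** Let $\Phi(g)=g^N/N-g$, so that $D(s)=-\ell(s)^n\Phi'(h(\log s))$. Fix $0<\tau<\beta/2$ and put $\theta=\gamma+\tau<1$. By Lemma 4.1(a),

$$\int D(s)\,[\eta(s+a)-\eta(s)]\,ds=0\qquad(a>0).$$

Integrate against $a^{-1-\theta}da$, and substitute $s=e^u$ and $s+a=e^{u+y}$. Using (3), we obtain

$$\int_0^\infty\!\!\int_{\mathbb R}e^{-\tau u}\,\Phi'(h(u))\big[h'(u+y)-e^{\beta y}h'(u)\big]J(y)\,du\,dy=0,\tag{5}$$

where $J(y)=e^{-(\beta+\theta)y}(1-e^{-y})^{-1-\theta}$ is strictly decreasing. The bounds on $h'$ and $h''$ make this integral absolutely convergent.

Since $\Phi$ is convex on $[0,\infty)$, the quantity

$$\Delta(u,y)=\Phi(h(u+y))-\Phi(h(u))-\Phi'(h(u))\big(h(u+y)-h(u)\big)$$

satisfies $0\le\Delta\le C\min(y^2,1)$. Also $|\partial_y\Delta|\le C\min(y,1)|h'(u+y)|$, and

$$\Phi'(h(u))\big[h'(u+y)-e^{\beta y}h'(u)\big]=(\Phi\circ h)'(u+y)-e^{\beta y}(\Phi\circ h)'(u)-\partial_y\Delta .$$

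Insert this in (5). Integrate the first two terms by parts in $u$, and the last in $y$. The result is

$$\int_0^\infty\!\!\int_{\mathbb R}e^{-\tau u}\Delta(u,y)\,|J'(y)|\,du\,dy=\Big(\tau\int_{\mathbb R}e^{-\tau u}\Phi(h(u))\,du\Big)\int_0^\infty(e^{\tau y}-e^{\beta y})J(y)\,dy .$$

Both factors on the right stay bounded as $\tau\downarrow0$. For the first this holds because $|\Phi(h(u))|\le C\min(1,e^{\beta u})$. Since $|J'|\ge c$ on $(0,1]$, we conclude that

$$\int_0^\infty\!\!\int_0^1\Delta(u,y)\,dy\,du<\infty .$$

The translates of $h$ are bounded and equicontinuous. By strict convexity of $\Phi$, every locally uniform limit of $h(U+\cdot)$ as $U\to\infty$ is constant. Hence $h(U+y)-h(U)\to0$, locally uniformly in $y$.

**Step 2: the constant is one.** By Step 1 and dominated convergence,

$$e^{\alpha u}W(e^{-u})=c_0^n\int e^{-t}t^{-\alpha}h(u+\log t)^n\,dt=h(u)^n+o(1).$$

The left side equals $1$ at $u=u_k$, so $h(u_k)\to1$.

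Suppose that $h(U_j)\to a>0$ along some sequence $U_j\to\infty$. Then $e^{\beta U_j}L(se^{U_j})\to ac_0s^{-\beta}$. By (T.1), the interval $[U_j,U_j+1]$ contains some $u_k$ for all large $j$, and therefore $a=1$. The set of limit points of $h$ at $+\infty$ is connected, contains $1$ and lies in $\{0,1\}$. Thus $h\to1$.

Now (T.1) gives $G((0,z])\sim c_*z^\beta$. Since $G$ has no mass in $(z_{k+1},z_k)$, this forces $z_{k+1}/z_k\to1$. ∎

Because $h''$ is bounded, we also have $h'\to0$. It follows that, as $s\to\infty$,

$$s^\sigma\kappa(s)\to nc_0^{n-1},\qquad\lambda(s)\to\frac{1-\sigma}2-\beta=\frac\gamma2,\qquad M(s)=o(s^\gamma).\tag{6}$$

### 4.3 Proof of Proposition 3.2

For $a\in[-1,1]$, let $\mathcal H_a$ be the Hilbert space with norm

$$\|\varphi\|_a^2=\int(1+s)^as^{-\sigma}|\varphi(s)|^2\,ds .$$

The operators $Q_z^\pm$ are bounded on $\mathcal H_a$, locally uniformly in $z$. Indeed, after conjugation by the square root of the weight their kernels are at most $C(1+s^{-\sigma/2})e^{-c|s-t|}$, and Schur's test applies.

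Rescale by setting

$$f_S(s)=\frac{S^{(1-\sigma)/2}f(Ss)}{\sqrt{M(S)}},\qquad\kappa_S(s)=S^\sigma\kappa(Ss),\qquad\lambda_S(s)=\lambda(Ss).$$

Then $\kappa_S\asymp s^{-\sigma}$ uniformly in $S$, and $\int_0^t\kappa_Sf_S^2=M(tS)/M(S)$. Write $p_z^\pm=P_z^\pm f_S$ and $q_z^\pm=Q_z^\pm f_S$. By the bounds in the proof of Lemma 4.1(c), these belong to $\mathcal H_1$ and $\mathcal H_{-1}$ respectively.

Apply Lemma 4.1 with parameter $z/S$ and rescale. To bound the last integral in (4), use the Cauchy–Schwarz inequality together with

$$\|Qp\|_1\le C\|p\|_1,\qquad \|Qp\|_{-1}=\|q-Qq\|_{-1}\le C\|q\|_{-1}.$$

We obtain

$$\int(zs-\lambda_S)\,\kappa_S\,(p_z^+)^2=O\big(\|p_z^+\|_1\|q_z^+\|_{-1}\big),\tag{7}$$

$$\frac{H(z/S)}{M(S)}=\int(zs+\lambda_S)\,\kappa_S\,(p_z^-)^2+O\big(\|p_z^-\|_1\|q_z^-\|_{-1}\big).\tag{8}$$

The implied constants are uniform in $S$ and locally uniform in $z$. By continuity, the points $z=Sz_k$ need not be excluded.

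Call a sequence of values $S\to\infty$ *regular* if $M(tS)\le Ct^\gamma M(S)$ for all $t\ge1$, with the same $C$ along the sequence.

**Step 1: along a regular sequence, $\|q_z^\pm\|_{-1}\to0$ for each fixed $z$.** Let $\rho=(1+\gamma)/2$. Summing over dyadic intervals shows that $f_S$ is bounded in $\mathcal H_{-\rho}$. Let $f_\infty$ be a weak limit point, and fix $y>0$. By Proposition 3.1 we can choose $k=k(S)$ with $Sz_k\to y$. By (1),

$$\int\kappa_Sf_S\,e^{-sSz_k}\,ds=0 .$$

By (6) and dominated convergence, $s^\sigma\kappa_Se^{-sSz_k}\to nc_0^{n-1}e^{-sy}$ in $\mathcal H_1$. Hence $\int s^{-\sigma}f_\infty e^{-sy}\,ds=0$ for every $y>0$, and so $f_\infty=0$.

Thus $f_S\to0$ weakly. It follows that $q_z^\pm(s)\to0$ pointwise, and boundedly on each interval $[0,R]$. The contribution of $s>R$ to $\|q_z^\pm\|_{-1}^2$ is at most $(1+R)^{\rho-1}\|q_z^\pm\|_{-\rho}^2\le CR^{\rho-1}$. This proves the claim.

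**Step 2: along a regular sequence, $M(4S)/M(S/4)\to1$.** Take $z=b$ real with $b\ge2\Lambda$, and write $p=p_b^+$. By Step 1, $\int_0^1\kappa_Sp^2\to1$. Since $\lambda_S\le bs/2$ for $s\ge1$, identity (7) gives

$$\frac b2\int s\kappa_Sp^2\le\Lambda\int_0^1\kappa_Sp^2+o(1)\,\|p\|_1 .$$

Also $\|p\|_1^2\le C\int_0^1\kappa_Sp^2+C\int s\kappa_Sp^2$. Therefore

$$\|p_b^+\|_1=O(1),\qquad\limsup\int s\kappa_S(p_b^+)^2\le\frac{2\Lambda}b .\tag{9}$$

Using Step 1 once more, $\limsup\int_{1/4}^4\kappa_Sf_S^2\le8\Lambda/b$. Letting $b\to\infty$ proves the claim.

**Step 3: every sequence is regular.** Call $S$ a *peak* if $t^{-\gamma}M(t)\le S^{-\gamma}M(S)$ for all $t\ge S$. The function $t^{-\gamma}M(t)$ is positive and continuous, and it tends to zero by (6). So there are arbitrarily large peaks, and any sequence of peaks tending to infinity is regular.

By Step 2, every large peak $S$ satisfies $M(S/4)>2^{-\gamma}M(S)$. For such $S$ and all $t\ge S/2$,

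$$t^{-\gamma}M(t)\le2^\gamma S^{-\gamma}M(S)<(S/4)^{-\gamma}M(S/4).$$

The maximum of $t^{-\gamma}M(t)$ over $[S/4,\infty)$ is therefore attained in $[S/4,S/2)$, at another peak. Descending in this way from arbitrarily large peaks, we find a peak $S\in[t,4t]$ for every large $t$. Hence

$$1\le\frac{M(2t)}{M(t)}\le\frac{M(4S)}{M(S/4)}\to1 .$$

This is the first assertion of the proposition. It implies that every sequence tending to infinity is regular, so Step 1 and (9) hold as $S\to\infty$ without restriction.

**Step 4: bounds on $H$.** Fix $b=2\Lambda$. Integration by parts gives $P_z^-\varphi=\varphi(0)e^{-zs}+z^{-1}Q_z^-\varphi'$. Applying this to $\varphi=q_b^+$, we get

$$p_z^-=p_b^+-(1+b/z)\,Q_z^-p_b^++q_b^+(0)\,e^{-zs}.$$

By (9) and Step 1, $\|p_z^-\|_1$ and $\|q_z^-\|_{-1}$ are bounded uniformly for $|z-1|\le1/2$. The upper bound on $H$ now follows from (8).

For the lower bound take $z=1$ in (8). For large $S$ we have $\lambda_S>0$ on $[1,\infty)$. Step 1 then gives

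$$\frac{H(1/S)}{M(S)}\ge\int_0^1\lambda_S\kappa_Sf_S^2+o(1)=\frac1{M(S)}\int_0^S\lambda\kappa f^2+o(1).$$

If $M(\infty)=\infty$, the right side tends to $\gamma/2$ by (6).

If $M(\infty)<\infty$, it suffices to show that $\int\lambda\kappa f^2>0$. Put $\Psi(s)=\ell(s)^N[\Phi(h(\log s))-\Phi(1)]$, so that $\Psi\asymp\kappa f^2$. Direct differentiation gives

$$\tfrac12(s\kappa f^2)'-\lambda\kappa f^2=D\eta=(s\Psi)'-\gamma\Psi .$$

Integrate over $(0,R)$, and let $R\to\infty$ along a sequence on which $R\kappa(R)f(R)^2\to0$. This yields $\int\lambda\kappa f^2=\gamma\int\Psi>0$. ∎

### 4.4 Proof of Proposition 3.3

**Step 1: decay of the transforms.** By Proposition 3.2,

$$\int_{-\infty}^{U}e^{\gamma u}(h(u)-1)^2\,du\asymp M(e^U)=e^{o(U)} .$$

Thus $\|h-1\|_{L^2[U,U+1]}\le e^{-\gamma U/2+o(U)}$. On a unit interval, Sobolev embedding and interpolation give

$$\|\varphi\|_{C^2}\le C_m\|\varphi\|_{L^2}^{1-3/m}\|\varphi\|_{W^{m,2}}^{3/m}\qquad(m>3).$$

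All derivatives of $h$ are bounded, so $m$ may be taken arbitrarily large. Hence, for each $\nu\in(0,\gamma/2)$,

$$|h(u)-1|+|h'(u)|+|h''(u)|\le C_\nu e^{-\nu u}\qquad(u\in\mathbb R).$$

It follows that $|D|+|sD'|\le C_\nu s^{-\alpha-\nu}$ and $|\eta|+|s\eta'|\le C_\nu s^{-\beta-\nu}$. Both $\alpha+\nu$ and $\beta+\nu$ lie in $(0,1)$. Split the Laplace integrals at $s=1/|z|$ and integrate by parts on the unbounded piece. This gives

$$|E(z)|\le C_\nu|z|^{\alpha+\nu},\qquad|T(-z)|\le C_\nu|z|^{\beta+\nu}\qquad(\operatorname{Re}z>0).\tag{10}$$

By continuity, the second bound also holds on $i\mathbb R\setminus\{0\}$.

**Step 2: removing the zeros and poles.** Apply (T.3) to $E(z)/z^{\alpha+\nu}$. It shows that $\sum_kz_k<\infty$ and

$$|E(z)/B(z)^2|\le C_\nu|z|^{\alpha+\nu}\qquad(\operatorname{Re}z>0).\tag{11}$$

The product $B$ extends continuously to $i\mathbb R\setminus\{0\}$, where $|B|=1$.

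Put $V=TB^2$. In the right half-plane, $|B(z)|\le|z-z_k|/|z+z_k|$ for each $k$. So $V$ is holomorphic there, with $|V|\le2$. On the imaginary axis $|V|=|T|$. By (10) and the Phragmén–Lindelöf principle applied to $V(z)/z^{\beta+\nu}$,

$$|V(z)|\le C_\nu|z|^{\beta+\nu}\qquad(\operatorname{Re}z>0).\tag{12}$$

**Step 3: the matching lower bound.** We have $zH=(E/B^2)\,V$, and $E/B^2\ge0$ on $(0,\infty)$. By Proposition 3.2, $H(t)\ge c$ for small $t>0$. Together with (11), this gives

$$V(t)\ge c_\nu t^{1-\alpha-\nu}=c_\nu t^{\beta+\gamma-\nu}\tag{13}$$

for such $t$. The two bounds of Proposition 3.2 and Cauchy's estimate also show that $H$ has no zeros in a truncated sector $\{0<|z|<e^{-u_*},\ |\arg z|<2\epsilon\}$. The same is then true of $V$. So $v(\zeta)=e^{\beta\zeta}V(e^{-\zeta})$ has a holomorphic logarithm on $\Omega$ that is real on the real axis.

Since $\nu<\gamma/2$ is arbitrary, (12) shows that $\log v(\zeta)+\gamma\zeta/2$ has real part at most $o(u)$ on $\Omega$. By (12) and (13), it is $o(u)$ on the real axis. The Borel–Carathéodory inequality, on discs centered on the real axis, shows that this function and its first two derivatives are $o(u)$ for $|\operatorname{Im}\zeta|\le\epsilon$. ∎

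### 4.5 Proof of Theorem 3.1

Part (a) is Proposition 3.1, since $z^\beta=x^{1/n}$ when $z=x^r$. The other parts are proved in four steps.

**Step 1: local density of the atoms.** Let

$$K(y)=2\log\coth\frac{|y|}2=4\sum_{j\ge1\text{ odd}}\frac{e^{-j|y|}}j .$$

Its Fourier transform is $\widehat K(\xi)=8\sum_{j\ge1\text{ odd}}(j^2+\xi^2)^{-1}$. This is positive, and $\widehat K(0)=\pi^2$. For real $u$,

$$-\log B(e^{-u})^2=\sum_kK(u-u_k).$$

Let $d(u)$ be the distance from $u$ to $\{u_k\}$, and let $t=e^{-u}$. With $y_k=z_k/t$,

$$T(t)=\sum_kw_k\frac{\beta+(1-\beta)y_k}{(1-y_k)^2}.$$

All terms are positive, and those with $y_k<1$ sum to at least $\beta G((0,t))$. The $k$-th fraction is at most $e^{K(u-u_k)}/(1+y_k)$. Moreover, $\sum_kw_k/(1+y_k)=t\int e^{-st}L\,ds\le Ct^\beta$. Hence, for large $u$,

$$c\le e^{\beta u}\,T(e^{-u})\le Ce^{K(d(u))}.\tag{14}$$

Combining (14) with Proposition 3.3, we obtain for $u\notin\{u_k\}$

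$$\tfrac\gamma2u-o(u)\le\sum_kK(u-u_k)\le\tfrac\gamma2u+o(u)+K(d(u)).\tag{15}$$

The term $K(d(u))$ is the largest term of the sum, so the remaining terms add up to $O(u)$. Thus $[U,U+1]$ contains at most $C(1+U)$ of the points $u_k$, for every $U\ge0$. Since $K(y)\le C+2\log^+(1/|y|)$, it follows that $\int_U^{U+1}K(d(u))\,du=O(\log U)$.

Consider the measures $m_U=U^{-1}\sum_k\delta_{u_k-U}$. They give mass at most $C(1+|j|/U)$ to each interval $[j,j+1]$. Any vague limit point $m$ as $U\to\infty$ therefore has uniformly bounded mass on unit intervals. Integrating (15) against test functions shows that $K*m=\gamma/2$ almost everywhere. Apply (T.2) to mollifications of $m-\gamma(2\pi^2)^{-1}dy$. We conclude that

$$m_U\longrightarrow\frac{\gamma}{2\pi^2}\,dy .\tag{16}$$

By the mass bound, this convergence holds against all continuous, exponentially decaying functions. It also holds against indicators of bounded intervals.

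**Step 2: a differential equation for the atoms.** On $\Omega$ define $Y(\zeta)=B(e^{-\zeta})\,v(\zeta)^{-1/2}$. This function is holomorphic and is real on the real axis. Its zeros are simple and are exactly the points $u_k\in\Omega$. We have

$$\frac1{Y(\zeta)^2}=e^{\beta\zeta}T(e^{-\zeta})=\frac d{d\zeta}\Big(e^{\beta\zeta}\sum_k\frac{w_k}{1-e^{\zeta-u_k}}\Big).$$

A derivative has no residues. So $Y^{-2}=w_ke^{\beta u_k}(\zeta-u_k)^{-2}+O(1)$ near $u_k$, which means that

$$Y''(u_k)=0,\qquad w_ke^{\beta u_k}=Y'(u_k)^{-2}.\tag{17}$$

Consequently $A=-Y''/Y$ is holomorphic on $\Omega$. To estimate it, write

$$A=-\Big(\frac{Y'}Y\Big)'-\Big(\frac{Y'}Y\Big)^2,\qquad\frac{Y'}Y=\sum_k\frac1{\sinh(\zeta-u_k)}-\frac12(\log v)' .$$

Take $\zeta=U\pm i\epsilon$. Since $\int_{\mathbb R}dy/\sinh(y\pm i\epsilon)=\mp i\pi$, relation (16) and Proposition 3.3 give

$$\frac{Y'}Y=\mp\frac{i\gamma}{2\pi}U+o(U),\qquad\Big(\frac{Y'}Y\Big)'=O(U).$$

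Thus $A(\zeta)/\zeta^2\to(\gamma/2\pi)^2$ along both lines $\operatorname{Im}\zeta=\pm\epsilon$.

By Step 1 there are arbitrarily large $U$ with $d(U)\ge c/U$. On the vertical segments through these points, $A$ is bounded by a fixed power of $U$. The Phragmén–Lindelöf principle shows that $A/\zeta^2$ is bounded in the half-strip between the two lines, and then that it has the same limit uniformly in that half-strip. With Cauchy's estimate, we obtain on the real axis

$$A(u)\sim\Big(\frac{\gamma u}{2\pi}\Big)^2,\qquad\frac{A'(u)}{A(u)}\to0 .\tag{18}$$

**Step 3: gaps and weights.** The points $u_k$ and $u_{k+1}$ are consecutive zeros of a solution of $Y''+AY=0$. Sturm's comparison theorem and (18) give

$$u_{k+1}-u_k\sim\frac{2\pi^2}{\gamma u_k}.\tag{19}$$

Hence $u_{k+1}^2-u_k^2\to4\pi^2/\gamma$, and so $u_k\sim2\pi\sqrt{k/\gamma}$. Since $u_k=r\log(1/x_k)$ and $r^2\gamma=r(r-r_N)$, this proves (b).

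Next let $\mathcal E=Y'^2+AY^2$. Then $\mathcal E'=A'Y^2$, so $(\log\mathcal E)'\to0$ by (18). By (17), $w_je^{\beta u_j}=1/\mathcal E(u_j)$. Therefore

$$w_je^{\beta u_j}=(1+o(1))\,w_ke^{\beta u_k}\qquad\text{uniformly for }u_j\in[u_k,u_k+1].$$

By (16), the number of such $j$ is asymptotic to $\gamma u_k/(2\pi^2)$. By Proposition 3.1, the sum of the left side over these $j$ is

$$\int_{[z_k/e,\,z_k]}z^{-\beta}\,G(dz)\longrightarrow\beta c_* .$$

Comparing with (19), we find

$$w_k\sim\beta c_*z_k^\beta\,(u_{k+1}-u_k)=\frac{c_*}n\,x_k^{1/n}\log\frac{x_k}{x_{k+1}} .$$

Part (c) now follows from (b).

**Step 4: losses.** For $t=x^r$ off the support of $G$, we have $|\Pi(x)|=E(t)=tH(t)/T(t)$. Proposition 3.2 gives $H(t)=t^{o(1)}$. The lower bound in (14) then yields $E(t)\le t^{1-\beta+o(1)}$.

At $u=(u_k+u_{k+1})/2$, relation (19) gives $d(u)\asymp1/u$. The upper bound in (14) becomes $T(t)\le Ct^\beta u^2$, so $E(t)\ge t^{1-\beta+o(1)}$ at this point. Since $r(1-\beta)=r-1/(N-1)$ and $x_{k+1}\sim x_k$, part (d) follows. ∎

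## Appendix: Proof of Lemma 2.1

**Existence.** Restrict bids to $[a,1]$ with $0<a<1$. The restricted game is continuous and symmetric, so it has a symmetric equilibrium by the Kakutani–Fan–Glicksberg fixed point theorem. Let $F$ be a weak limit point of these equilibria as $a\downarrow0$.

At any symmetric profile, each player earns $1/N$ minus the mean bid. For fixed $x\in(0,1]$, the payoff of $x$ is a continuous function of the rivals' bids on $[0,1]^n$. Passing to the limit gives

$$\Pi(x)\le\frac1N-\int y\,F(dy)\qquad(0<x\le1).$$

We also have $0\le\Pi(0)\le\Pi(0+)$, and $\Pi(x)<0$ for $x>1$. So the inequality holds for all $x\ge0$, and $F$ is an equilibrium.

**Discreteness.** We follow the analyticity argument of [5]. Let $F$ be a symmetric equilibrium with payoff $\Pi_*$. Then $\Pi_*\ge\Pi(0)\ge0$, so $F$ is supported on $[0,1]$. An atom of mass $a>0$ at zero would give $\Pi(0+)=a^n>a^n/N=\Pi(0)$, which is impossible.

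On $(0,\infty)$ the function $\Pi$ is real analytic and nonconstant, and it equals $\Pi_*$ on the support of $F$. The support therefore has no accumulation point in $(0,\infty)$.

Suppose that the support has a least element $x>0$. Let $\xi$ be the winning probability of the bid $x$ given the rivals' bids, so that $0<\xi\le1/N$. The first-order condition $\Pi'(x)=0$ gives

$$x=r\,\mathbb E[\xi(1-\xi)]\ge\frac r{r_N}\,\mathbb E\xi>\mathbb E\xi .$$

Then $\Pi_*=\mathbb E\xi-x<0$, a contradiction. Hence the atoms form an infinite sequence decreasing to zero, and $\Pi_*=\lim_k\Pi(x_k)=0$. ∎
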